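\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\D}{\mathbf{D}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Gama}{\boldsymbol{\Gamma}}
\newcommand{\alfa}{\boldsymbol{\alpha}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{A Clipping Proof of the Recovery Guarantees for Convolutional Sparse Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the convolutional sparse model, a long signal is assembled from shifts of a few short filters. Papyan, Sulam and Elad showed that Basis Pursuit is stable in this model under purely local assumptions: if every stripe of the representation is sparse, then the solution is unique, uses no false atoms, and errs in each entry by less than $15/2$ times the local noise level. Their proof rests on Tropp's analysis of the Exact Recovery Condition. In this work we give a short, self-contained proof with the same hypotheses and constants. We show that clipping any vector to a small box around the true representation lowers the objective, unless the vector is already in the box. The argument uses no optimality conditions, no dual certificate, no auxiliary optimization problem and no matrix inverse. The same inequality gives exact recovery in the noiseless case, and it also controls approximate minimizers.
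\end{abstract}

\section{Introduction}

Sparse modeling describes a signal as $\X=\D\Gama$, where the columns of the dictionary $\D$ are called atoms and the vector $\Gama$ has few non-zeros. Given a measurement $\Y=\X+\E$, a standard way to estimate $\Gama$ is the Lagrangian form of Basis Pursuit (BP) \cite{CDS}, which minimizes
\begin{equation}\label{eq:F}
F(\Z)=\tfrac12\|\D\Z-\Y\|_2^2+\lambda\|\Z\|_1 .
\end{equation}
The classical guarantees for this method limit the total number of non-zeros in $\Gama$. They say little when $\D$ is convolutional, since a longer signal should be allowed proportionally more atoms.

Papyan, Sulam and Elad \cite{PSE} removed this limitation by counting non-zeros, and measuring noise, within a sliding window. They obtained guarantees for BP and for Orthogonal Matching Pursuit (OMP), with and without noise. Their analysis culminates in the stability theorem for \eqref{eq:F} \cite[Theorem 19]{PSE}, which we will call the main theorem. Its conclusions are simple, but its proof goes through pseudoinverses, a bound on the inverse of a Gram matrix, a lemma on least-squares residuals, and a general theorem of Tropp \cite{Tropp06}. This prompts two questions:
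\begin{enumerate}
\item Can the main theorem be read directly from the objective $F$, without characterizing its minimizers?
\item Can one argument serve both the noiseless and the noisy regime?
\end{enumerate}

We answer both positively. The theorem asserts, in essence, that the minimizer lies in a box around $\Gama$ whose width is zero outside the true support. We therefore take an arbitrary vector, clip each entry to this box, and compare the two values of $F$. Outside the support, the penalty saves more than the data term can lose. On the support, the data term saves more than the penalty can lose. Hence a vector outside the box is never a minimizer.

Section \ref{sec:prelim} reviews the existing proofs and the ideas we borrow, and Section \ref{sec:model} fixes the model. Section \ref{sec:clip} proves the clipping inequality. We apply it to ideal signals in Section \ref{sec:ideal} and to corrupted ones in Section \ref{sec:noisy}, where the main theorem is proved. Section \ref{sec:concl} concludes. The proofs of the companion results are collected in the Appendix.

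\section{The Global Sparse Model -- Earlier Proofs}
\label{sec:prelim}

Throughout, the atoms $\dd_j$ have unit $\ell_2$ norm, and their mutual coherence is
\[
\mu=\max_{i\neq j}|\dd_i^T\dd_j| .
\]
For a general dictionary, BP and OMP recover $\Gama$ from $\X$ when $\|\Gama\|_0<\frac12(1+1/\mu)$ \cite{DE,Tropp04}. The total count can be replaced by sums of correlations along the support, as was done by Dossal and Mallat \cite{DM} and by Gribonval and Nielsen \cite{GN}. For OMP these ideas extend to noisy data in a few lines \cite{DET}. For BP the extension takes more work, because the minimizer of \eqref{eq:F} is not known in advance to be sparse.

The usual remedy, found in the work of Fuchs \cite{Fuchs}, Tropp \cite{Tropp06} and Wainwright \cite{Wain}, is now called the primal-dual witness method. One builds a candidate by solving the problem restricted to the true support, and estimates its error from the optimality conditions of that problem. One then verifies the optimality conditions of the full problem, and finally shows that their strictness excludes other minimizers. The proof in \cite{PSE} imports these steps from \cite[Theorem 8]{Tropp06}, whose hypothesis is the Exact Recovery Condition (ERC). Lorenz, Schiffler and Trede \cite{LST} had used the same theorem to derive closely related support and $\ell_\infty$ bounds for general operators.

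A second line of work studies thresholding algorithms. Papyan, Romano and Elad \cite{PRE} place a threshold between the correlations on and off the support. Jiao, Jin and Lu \cite{JJL} show that iterative thresholding, with suitable thresholds, keeps its iterates on the true support and near $\Gama$ in the $\ell_\infty$ norm. The box and the choice of $\lambda$ used below are close in spirit to these works.

Comparing a function with its truncation is a classical way to prove maximum principles for elliptic problems. It is associated with Stampacchia \cite{Stamp}, and a version for discrete convex energies appears in \cite{DKS}. Our contribution is to apply this device to \eqref{eq:F}, where it replaces the whole witness construction. We are not aware of an earlier proof along these lines. None of the results cited in this section is used in our proofs.

\section{The Convolutional Sparse Model}
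\label{sec:model}

We adopt the setting of \cite{PSE}. The dictionary $\D\in\mathbb{R}^{N\times mN}$ consists of all cyclic shifts of $m$ filters of length $n$, where $2n-1\le N$. A \emph{patch} is a set of $n$ cyclically consecutive samples, and the $m$ atoms at position $i$ are supported on the patch that starts at $i$. We write $\alfa_i\in\mathbb{R}^m$ for their coefficients in $\Gama$.

\begin{defn}
The $i^{th}$ \emph{stripe} of $\Gama$ is $(\alfa_{i-n+1},\dots,\alfa_{i+n-1})$, with indices taken modulo $N$. The largest number of non-zeros in a stripe is denoted by $\|\Gama\|_{0,\infty}$.
\end{defn}

\begin{defn}
The \emph{local noise level} $\epsilon_L$ is the largest $\ell_2$ norm of the restriction of $\E$ to a patch.
\end{defn}

From now on $\Y=\D\Gama+\E$, the support of $\Gama$ is $\T$, and
\[
k=\|\Gama\|_{0,\infty},\qquad a=1-(k-1)\mu,\qquad b=k\mu .
\]
We take $\mu>0$, since the hypotheses involve $1/\mu$.\footnote{If $\mu=0$, then $a=1$ and $b=0$, and the same proofs apply.} As $a+b=1+\mu$, the two sparsity conditions of \cite{PSE} become
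\begin{align}
k<\tfrac12\left(1+1/\mu\right)&\iff b<a, \label{eq:half}\\
k\le\tfrac13\left(1+1/\mu\right)&\iff 2b\le a. \label{eq:third}
\end{align}

\section{From Local Bounds to a Global Comparison}
\label{sec:clip}

\subsection{The Box and Its Correlations}

\begin{defn}
For $r>0$, the \emph{box} $\B_r$ is the set of vectors $\W$ supported in $\T$ with $\|\W-\Gama\|_\infty\le r$. The \emph{clipping} of a vector $\Z$ to $\B_r$ is obtained by setting $Z_j$ to zero for $j\notin\T$, and moving $Z_j$ to the nearest point of $[\Gamma_j-r,\Gamma_j+r]$ for $j\in\T$.
\end{defn}

The convolutional structure enters only through the next estimate. It is the familiar one from the analysis of OMP \cite{DET,PSE}.

\begin{lemma}\label{lem:local}
Let $\W\in\B_r$ and $\C=\D^T(\D\W-\Y)$.
\begin{enumerate}
\item[a)] If $j\notin\T$, then $|C_j|\le br+\epsilon_L$.
\item[b)] If $W_j=\Gamma_j+sr$ with $s=\pm1$, then $sC_j\ge ar-\epsilon_L$.
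\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
C_j=\sum_{t\in\T}(\dd_j^T\dd_t)(W_t-\Gamma_t)-\dd_j^T\E .
\]
The unit vector $\dd_j$ is supported on one patch, so $|\dd_j^T\E|\le\epsilon_L$. All atoms that overlap $\dd_j$, including $\dd_j$ itself, belong to one stripe, so the sum has at most $k$ non-zero terms. Each term with $t\neq j$ is at most $\mu r$ in magnitude, which gives a). In case b), one of the terms is $t=j$ and equals $sr$, leaving at most $k-1$ others.
\end{proof}

\subsection{Clipping Lowers the Objective}

Suppose that $\lambda$ lies between the two bounds just obtained:
\begin{equation}\label{eq:window}
br+\epsilon_L<\lambda<ar-\epsilon_L .
\end{equation}

\begin{lemma}\label{lem:clip}
Assume \eqref{eq:window}, and let $c>0$ be the smaller of its two gaps. Then every vector $\Z$ and its clipping $\W$ to $\B_r$ satisfy
\[
F(\Z)\ge F(\W)+c\,\|\Z-\W\|_1 .
\]
\end{lemma}

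\begin{proof}
Put $\U=\Z-\W$ and $\C=\D^T(\D\W-\Y)$. Expanding the square and dropping $\frac12\|\D\U\|_2^2$ gives
\[
F(\Z)-F(\W)\ge\sum_j\Big[U_jC_j+\lambda\big(|Z_j|-|W_j|\big)\Big].
\]
We check that the $j^{th}$ bracket is at least $c|U_j|$. This is clear if $U_j=0$, so assume $U_j\ne0$.

If $j\notin\T$, then $W_j=0$ and $Z_j=U_j$. By Lemma \ref{lem:local}a), the bracket is at least $(\lambda-br-\epsilon_L)|U_j|$.

If $j\in\T$, then the entry was clipped to $W_j=\Gamma_j+sr$, where $s$ is the sign of $U_j$. By Lemma \ref{lem:local}b) and $|Z_j|-|W_j|\ge-|U_j|$, the bracket is at least $(ar-\epsilon_L-\lambda)|U_j|$.
\end{proof}

Note that $\Z$ need not be sparse, nor optimal in any sense. All correlations are evaluated at its clipping, which is locally sparse by construction. This is why no candidate solution has to be built.

\section{Guarantees for Ideal Signals}
\label{sec:ideal}

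When $\E=\mathbf 0$ and $b<a$, the window \eqref{eq:window} is non-empty for every $r>0$. Shrinking the box to the point $\Gama$ yields the BP guarantee of \cite[Theorem 9]{PSE}. We state it together with the uniqueness and OMP claims \cite[Theorems 7 and 8]{PSE}. Recall that each iteration of OMP selects the atom most correlated with the residual, and then refits all selected atoms by least squares.

\begin{thm}[Exact recovery]\label{thm:ideal}
Let $\X=\D\Gama$ with $\|\Gama\|_{0,\infty}<\frac12(1+1/\mu)$. Then:
\begin{enumerate}
\item Every solution of $\D\Z=\X$ obeys
\[
\|\Z\|_1\ge\|\Gama\|_1+\frac{a-b}{a+b}\,\|\Z-\Gama\|_1 ,
\]
so $\Gama$ is the only solution of minimal $\ell_1$ norm.
\item $\Gama$ is the only solution of minimal $\ell_{0,\infty}$ norm.
\item OMP returns $\Gama$ after $|\T|$ iterations.
\end{enumerate}
\end{thm}

The first claim can also be proved quickly through the null space of $\D$. Here it comes as a by-product of the inequality that handles noise.

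The refinement by stripe coherence \cite[Theorems 12 and 13]{PSE} needs no separate argument. Let $\mu_h$ be the largest absolute correlation between distinct atoms whose positions differ by $h$ (zero if there is no such pair), and let
\[
\zeta=\max_i\sum_{|h|<n}\mu_h\|\alfa_{i+h}\|_0 .
\]
Bounding each term by $\mu_h r$ instead of $\mu r$ proves Lemma \ref{lem:local} with $a=1+\mu_0-\zeta$ and $b=\zeta$. Claims 1 and 3 rely only on that lemma and on $b<a$. Thus, BP and OMP succeed whenever $\zeta<\frac12(1+\mu_0)$.

\section{Guarantees for Corrupted Signals}
\label{sec:noisy}

\subsection{Stability of Basis Pursuit}

We arrive at the main theorem, with the hypotheses and conclusions of \cite[Theorem 19]{PSE}.\footnote{The assumption $\epsilon_L>0$ is implicit there, since the strict inequality in the second claim is impossible without it.}

\begin{thm}[Stability of BP]\label{thm:main}
Let $\Y=\D\Gama+\E$ with $\epsilon_L>0$, and suppose that
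\[
\|\Gama\|_{0,\infty}\le\frac13\left(1+\frac1\mu\right).
\]
For $\lambda=4\epsilon_L$, the objective \eqref{eq:F} has a minimizer $\Gama_{\rm BP}$, and:
\begin{enumerate}
\item $\Gama_{\rm BP}$ is supported in $\T$.
\item $\|\Gama_{\rm BP}-\Gama\|_\infty<\frac{15}{2}\epsilon_L$.
\item $\Gama_{\rm BP}$ is non-zero wherever $|\Gamma_j|>\frac{15}{2}\epsilon_L$.
\item There is no other minimizer.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:third} we have $2b\le a$, and since $a+b>1$ this forces $a>\frac23$. We may therefore choose $r<\frac{15}{2}\epsilon_L$ with $5\epsilon_L<ar<6\epsilon_L$. Then $br<3\epsilon_L$, and so \eqref{eq:window} holds.

A minimizer exists because $F$ is continuous and coercive. By Lemma \ref{lem:clip}, every minimizer equals its own clipping, and hence lies in $\B_r$. This proves claims 1--3.

Let $\V$ be the difference of two minimizers, so that $\V$ is supported in $\T$. We have $\D\V=\mathbf 0$, as otherwise their midpoint would have a smaller objective. If $\V\neq\mathbf 0$, apply Lemma \ref{lem:local}b) with zero noise and radius $\|\V\|_\infty$ to $\W=\Gama+\V$, at a largest entry of $\V$. This gives $0\ge a\|\V\|_\infty$, a contradiction.
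\end{proof}

The particular constants play no special role. Suppose only that $b<a$ and $\lambda>\frac{a+b}{a-b}\epsilon_L$. Then \eqref{eq:window} holds for every $r$ slightly larger than $(\lambda+\epsilon_L)/a$. The same proof shows that the minimizer is unique, is supported in $\T$, and obeys
\[
\|\Gama_{\rm BP}-\Gama\|_\infty\le\frac{\lambda+\epsilon_L}{1-(k-1)\mu}.
\]
This covers the whole range \eqref{eq:half}, and it matches the bounds that the ERC approach gives in \cite[Section 4]{LST}.

Since Lemma \ref{lem:clip} holds for every vector, it also applies to solvers that are stopped early. In the setting of Theorem \ref{thm:main}, the radius $r=16\epsilon_L/(3a)<8\epsilon_L$ gives $c\ge\epsilon_L/3$. Any $\Z$ with $F(\Z)\le\min F+\eta$ is thus within $\ell_1$ distance $3\eta/\epsilon_L$ of $\B_r$, and so
\[
\sum_{j\notin\T}|Z_j|\le\frac{3\eta}{\epsilon_L},\qquad
\|\Z-\Gama\|_\infty<8\epsilon_L+\frac{3\eta}{\epsilon_L}.
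\]

\subsection{Stability of OMP}

For completeness we include the greedy counterpart \cite[Theorem 17]{PSE}. Its proof is the classical one \cite{DET}, expressed through Lemma \ref{lem:local}.

\begin{thm}[Stability of OMP]\label{thm:omp}
Let $\Y=\D\Gama+\E$ with $\|\E\|_2\le\epsilon$, and let $|\Gamma_{\min}|$ be the smallest magnitude of a non-zero entry of $\Gama$. If
\[
\|\Gama\|_{0,\infty}<\frac12\left(1+\frac1\mu\right)-\frac{\epsilon_L}{\mu\,|\Gamma_{\min}|},
\]
then $|\T|$ iterations of OMP select exactly the atoms of $\T$, and the resulting estimate obeys
\[
\|\Gama_{\rm OMP}-\Gama\|_2^2\le\frac{\epsilon^2}{1-(k-1)\mu}.
\]
\end{thm}

This hypothesis says precisely that the window \eqref{eq:window} is non-empty at $r=|\Gamma_{\min}|$. The two pursuits therefore succeed for the same reason. OMP needs a gap between the two bounds of Lemma \ref{lem:local}, and BP needs $\lambda$ to lie in that gap.

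\section{Conclusion and Future Work}
\label{sec:concl}

We have derived the BP guarantees of \cite{PSE} from one comparison, between a vector and its clipping. The proof of the main theorem consists of counting the atoms in a stripe, expanding a square, and choosing a radius. Two directions seem worth pursuing:
\begin{itemize}
\item The box could be given a different width at each entry, which may suit noise whose level varies along the signal.
\item Lemma \ref{lem:clip} uses the data term only through its convexity and its gradient on the box. Other convex losses could be treated once an analogue of Lemma \ref{lem:local} is available for them.
\end{itemize}

\appendices

\section{Ideal Signals}

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
Here $\Y=\X$ and $\epsilon_L=0$, and $b<a$ by \eqref{eq:half}. For $r>0$, take $\lambda=\frac12(a+b)r$, so that \eqref{eq:window} holds with $c=\frac12(a-b)r$. Let $\D\Z=\X$, and let $\W$ be the clipping of $\Z$ to $\B_r$. Since $F(\Z)=\lambda\|\Z\|_1$ and $F(\W)\ge\lambda\|\W\|_1$, Lemma \ref{lem:clip} gives
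\[
\|\Z\|_1\ge\|\W\|_1+\frac{a-b}{a+b}\,\|\Z-\W\|_1 .
\]
As $r\to0$ we have $\W\to\Gama$, and claim 1 follows.

If a solution $\Z$ has $\|\Z\|_{0,\infty}\le k$, then claim 1 also applies with $\Z$ in the role of $\Gama$. Each of the two is then the only solution of minimal $\ell_1$ norm, so $\Z=\Gama$. This is claim 2. Claim 3 is the case $\epsilon=0$ of Theorem \ref{thm:omp}, proved next.
\end{proof}

\section{Corrupted Signals}

\begin{proof}[Proof of Theorem \ref{thm:omp}]
The hypothesis rearranges to $(a-b)|\Gamma_{\min}|>2\epsilon_L$. Suppose that the atoms selected so far form a proper subset of $\T$, and let $\W$ be the current estimate. Then $r=\|\W-\Gama\|_\infty\ge|\Gamma_{\min}|$ and $\W\in\B_r$. By Lemma \ref{lem:local}, some atom of $\T$ has absolute correlation at least $ar-\epsilon_L$ with the residual, while every atom outside $\T$ has at most $br+\epsilon_L$, which is strictly smaller. The next atom is therefore in $\T$. It is a new one, because the residual is orthogonal to the atoms already selected. After $|\T|$ iterations, the selected set is $\T$.

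Let $\D_\T$ be the restriction of $\D$ to $\T$, and let $\V=\Gama_{\rm OMP}-\Gama$. The final least-squares step makes $\D\V$ the orthogonal projection of $\E$ onto the range of $\D_\T$, so $\|\D\V\|_2\le\epsilon$. Now apply Lemma \ref{lem:local}b), with zero noise, to $\Gama$ plus an eigenvector of $\D_\T^T\D_\T$ (padded with zeros), at a largest entry of that eigenvector. This shows that the corresponding eigenvalue is at least $a$. Hence $a\|\V\|_2^2\le\|\D\V\|_2^2\le\epsilon^2$.
\end{proof}

\end{document}
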